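\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Pt}{\check{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PSH}{PSH}

\title[Real analytic parameter dependence on convex sets]{Real analytic parameter dependence for partial differential operators on convex sets}
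\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all constant coefficient operators $P(D)$ and convex open sets $X\subseteq\R^n$ for which the equation $P(D)u_\lambda=f_\lambda$ can always be solved with real analytic dependence on $\lambda$. This is the case precisely when $P(D)$ has a continuous linear right inverse on $C^\infty(X)$, an equivalence that Doma\'nski had established for special classes of operators. We characterize both properties by an algebraic condition on the rescaled limits of $P$ and the normals of $X$. This condition is necessary on every open set.
\end{abstract}

\maketitle

\section{Introduction}

A central application of the splitting theory for Fr\'echet spaces concerns linear partial differential equations whose data depend on a parameter. For distributional parameters, and several other kinds, solvability is governed by the invariant $(\Omega)$, or a variant of it, for the space of zero solutions \cite{Vogt,BD}. On convex sets this invariant holds for every constant coefficient operator \cite{BD,DK}. Real analytic parameters behave differently. For instance, Debrouwere and Van Boxstael \cite{DVB} characterized $(\Omega)$ for weighted spaces of holomorphic functions on strip-like domains, and showed that the corresponding weighted Cauchy--Riemann equation is never solvable with real analytic parameter dependence, whether $(\Omega)$ holds or not.

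The aim of this article is to decide which equations do admit such solutions. Let $X\subseteq\R^n$ be open and let $P$ be a polynomial. We say that $P(D)$ has \emph{real analytic parameter dependence on $X$} if for every family $(f_\lambda)_{\lambda\in\R}$ in $\D'(X)$ that depends real analytically on $\lambda$ there is a family $(u_\lambda)_{\lambda\in\R}$ of the same kind with
\[
P(D)u_\lambda=f_\lambda,\qquad\forall\lambda\in\R.
\]
This certainly holds if $P(D)$ has a continuous linear right inverse, a property that Meise, Taylor, and Vogt \cite{MTV90} characterized, for convex $X$, by a Phragm\'en--Lindel\"of condition on the zero variety of $P$. Doma\'nski \cite{Dom10} described real analytic parameter dependence by an abstract three-circles property of the kernel of $P(D)$. He evaluated this property, on convex sets, for operators that are hypoelliptic, homogeneous, of order two, or in two variables; see \cite{Dom11} for Roumieu classes. In each of these cases it turned out to be equivalent to the existence of a right inverse. The case of general $P$ was left open, even for $X=\R^n$.

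We now introduce the conditions in which our answer is stated. Let $\Lim(P)$ be the set of all limits of normalized polynomials
\[
z\mapsto P(\xi_j+t_jz)/\|P(\xi_j+t_j\,\cdot\,)\|,\qquad\xi_j\in\R^n,\ t_j\to\infty.
\]
We say that $P$ satisfies $(R)$ if, for each $Q\in\Lim(P)$, the real zeros of $Q$ are Zariski dense in its complex zeros. Given a unit vector $N$, we say that $P$ satisfies $(H_N)$ if, for each $Q\in\Lim(P)$ and $\xi\in\R^n$, the polynomial $\tau\mapsto Q(\xi+\tau N)$ has only real zeros or vanishes identically. We write $\Nor(X)$ for the set of outer unit normals at the points where a ball in $X$ touches $\partial X$.

Our main result (Theorem \ref{main}) states that for every non-constant $P$ and every convex open set $X$ the following are equivalent:
\begin{itemize}
\item $P(D)$ has real analytic parameter dependence on $X$;
\item $P(D)$ has a continuous linear right inverse on $C^\infty(X)$;
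\item $P$ satisfies $(R)$, and $(H_N)$ for all $N\in\Nor(X)$.
\end{itemize}
Hence, on convex sets, the space $\A(\R)$ of real analytic functions is a universal test space: if the $\A(\R)$-valued equation is solvable, then so is the equation with values in any locally complete space. The third condition makes the dependence on $X$ explicit. For example, Cayley's operator $\det(\partial/\partial x_{kl})$ has these properties on the unit ball of the operator norm, but not on the Euclidean ball (Example \ref{cayley}).

The difficulty can be described as follows. Real analytic parameter dependence yields a log-convex inequality, similar to $(\Omega)$, whose exponent is arbitrarily close to $1$. A right inverse requires the exponent to be $1$. The inequality cannot simply be iterated, since each application costs a part of the domain and the number of applications is unbounded. We use it only to obtain $(R)$ and $(H_N)$, each of which concerns one frequency scale at a time. We then show that these algebraic conditions prevent losses from accumulating over the scales. Near $\partial X$, we show that the part of the domain lost at scale $t$ has width $O(t^{-\gamma})$, which is summable. Near infinity, we use that the zero variety is nearly a cone outside a bounded number of critical scales.

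Several of our tools have earlier sources. Limit varieties were introduced in this subject by Braun, Meise, and Taylor, who derived necessary conditions for Phragm\'en--Lindel\"of estimates from them and obtained characterizations for surfaces \cite{BMT04,BMT06,BMT11}. The use of complex lines through real points in Subsection \ref{sub-infinity} comes from their radial estimates \cite{BMT99} and from the work of Sibony and Wong \cite{SW}. The root-by-root argument of Subsection \ref{sub-half} is modelled on H\"ormander's theory of fundamental solutions supported in a half space \cite[Section 12.8]{H2}, although $(H_N)$ does not imply his condition (Example \ref{boxes}). The construction of right inverses from fundamental solutions with lacunas is due to Meise, Taylor, and Vogt \cite{MTV90,MTV96}.

The necessity of $(R)$ and $(H_N)$ is shown for all open sets. We do not settle whether real analytic parameter dependence implies the existence of a right inverse on every non-convex open set.

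The article is structured as follows. Section \ref{sect-prelim} collects notation and some auxiliary facts. The main results are stated in Section \ref{sect-main}, together with examples. We prove the necessity of our conditions in Section \ref{sect-nec} and their sufficiency in Section \ref{sect-suff}.

\section{Preliminaries}\label{sect-prelim}

This section contains the notation, a lemma on real analytic families of distributions, and the facts about polynomials and subharmonic functions that are needed later.

\subsection{Notation}
Throughout, $n\geq2$ and $P$ is a non-constant polynomial on $\C^n$. We set $D=-i\partial$ and write $\Pt=P(-D)$ for the transpose of $P(D)$. The zero set of a polynomial $Q$ is $V(Q)\subseteq\C^n$, and $V=V(P)$. We denote by $\|Q\|$ the Euclidean norm of the coefficients of $Q$. The open ball of radius $r$ about $0$ in $\R^n$ is $B_r$, while $B(z,r)$ stands for an open ball in $\C^n$ or $\C^{n-1}$. For $\varphi\in\D(\R^n)$ we put $\|\varphi\|_k=\max_{|\alpha|\leq k}\sup|\partial^\alpha\varphi|$ and
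\[
\widehat\varphi(z)=\int\varphi(x)e^{ix\cdot z}\,\mathrm{d}x,
\]
where $x\cdot z$ is bilinear. Thus, $(\Pt\varphi)\widehat{\ }=P\widehat\varphi$.

Let $X\subseteq\R^n$ be open and non-empty. We denote by $d$ the distance to $\R^n\setminus X$, for points as well as for sets. We define $\Nor(X)$ as the set of unit vectors $N$ for which there are $c\in X$ and $r>0$ with $c+B_r\subseteq X$ and $c+rN\in\partial X$. It is empty if and only if $X=\R^n$. If $X\neq\R^n$ is convex and $y\in X$, there is $N\in\Nor(X)$ with $y+d(y)N\in\partial X$. The tangent plane of $y+B_{d(y)}$ at this point supports $X$, so that
\begin{equation}\label{support}
(x-y)\cdot N\leq d(y)-d(x),\qquad\forall x\in X.
\end{equation}

\subsection{Real analytic families}
A family $(u_\lambda)_{\lambda\in\R}$ in $\D'(X)$ is called \emph{real analytic} if $\lambda\mapsto\langle u_\lambda,\varphi\rangle$ belongs to $\A(\R)$ for all $\varphi\in\D(X)$. Since $\A(\R)$ is complete, every element of $C^\infty(X;\A(\R))$ defines such a family. The next lemma provides a substitute for Fourier coefficients when the family is not periodic.

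\begin{lemma}\label{coefficients}
Let $(u_\lambda)_{\lambda\in\R}$ be a real analytic family in $\D'(X)$ and let $K\subseteq X$ be compact. There are $\eps>0$ and $u^\nu\in\D'(X)$, $\nu\geq1$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item The set $\{u^\nu\}$ is equicontinuous on $\D(X)$, and $\{e^{\eps\nu}u^\nu\}$ is equicontinuous on $\D(K)$.
\item If $\varphi\in\D(X)$ and $\langle u_\lambda,\varphi\rangle=\sum_{\mu\in\mathbb{Z}}c_\mu e^{i\mu\lambda}$ with $\sum|c_\mu|<\infty$, then $\langle u^\nu,\varphi\rangle=c_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Banach--Steinhaus theorem, each $\partial_\lambda^lu_\lambda$ is a distribution. Baire's theorem then gives $p,k\in\N$ such that
\[
|\partial_\lambda^l\langle u_\lambda,\varphi\rangle|\leq p^{l+1}l!\,\|\varphi\|_k,\qquad\forall\varphi\in\D(K),\ |\lambda|\leq5,\ l\geq0.
\]
Set $\eps=1/(e(p+1))$ and $L=\lfloor\eps\nu\rfloor$. Let $\kappa_\nu$ be the convolution of the uniform probability density on $[-\pi,\pi]$ with $L$ copies of the one on $[-1/L,1/L]$. It is supported in $[-5,5]$, its Fourier transform vanishes at the non-zero integers, and $\|\kappa_\nu^{(l)}\|_{L^1}\leq L^l$ for $l\leq L$. Define $u^\nu=\int u_\lambda\kappa_\nu(\lambda)e^{-i\nu\lambda}\,\mathrm{d}\lambda$. Then $(ii)$ holds, and $\{u^\nu\}$ is equicontinuous because $\{u_\lambda\mid|\lambda|\leq5\}$ is. For $\varphi\in\D(K)$, integrating by parts $L$ times yields
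\[
|\langle u^\nu,\varphi\rangle|\leq p\left((p+1)L/\nu\right)^L\|\varphi\|_k\leq pe^{-L}\|\varphi\|_k.\qedhere
\]
\end{proof}

\subsection{Rescaled limits of polynomials}
For $\xi\in\R^n$ and $t>0$ we set
\[
P_{\xi,t}(z)=P(\xi+tz)/\|P(\xi+t\,\cdot\,)\|.
\]
\begin{definition}
We write $\Lim(P)$ for the set of limits of sequences $P_{\xi_j,t_j}$ with $\xi_j\in\R^n$ and $t_j\to\infty$. For a unit vector $N\in\R^n$ we consider the following conditions on $P$:
\begin{enumerate}
\item[$(R)$] For all $Q\in\Lim(P)$, the set $V(Q)\cap\R^n$ is Zariski dense in $V(Q)$.
\item[$(H_N)$] For all $Q\in\Lim(P)$ and $\xi\in\R^n$, the polynomial $\tau\mapsto Q(\xi+\tau N)$ has only real zeros or vanishes identically.
\end{enumerate}
\end{definition}

Note that $\Lim(P)$ contains a multiple of the principal part of $P$. By Hurwitz's theorem, the set of $N$ for which $(H_N)$ holds is closed.

\begin{lemma}\label{dense}
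For a polynomial $Q\neq0$ the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $V(Q)\cap\R^n$ is Zariski dense in $V(Q)$.
\item Every polynomial of degree at most $\deg Q$ that vanishes on $V(Q)\cap\R^n$ vanishes on $V(Q)$.
\item Every irreducible factor of $Q$ is a constant multiple of a real polynomial that has a real zero with non-zero gradient.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly, $(i)$ implies $(ii)$. Suppose that an irreducible factor $q$ violates $(iii)$, and let $q_1$ be the product of the other distinct irreducible factors. If $q$ is not a multiple of a real polynomial, put $g=\overline qq_1$, where $\overline q$ has the conjugate coefficients. Otherwise, put $g=(\partial_lq)q_1$ with $\partial_lq\neq0$. Then $g$ vanishes on $V(Q)\cap\R^n$ and is not divisible by $q$, so $(ii)$ fails. Finally, near a real zero as in $(iii)$, $V(q)$ is the complexification of a real analytic hypersurface. A polynomial vanishing on this hypersurface therefore vanishes on $V(q)$, which gives $(i)$.
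\end{proof}

We shall use the Tarski--Seidenberg theorem, and the fact that a semialgebraic function of one real variable grows at most polynomially \cite[Chapter 2]{BCR}.

\begin{lemma}\label{log}
Every $Q\in\Lim(P)$ is the limit of a sequence $P_{\xi_j,t_j}$ with $t_j\to\infty$ and $\log(2+|\xi_j|)=o(t_j)$.
\end{lemma}
\begin{proof}
The function $\rho\mapsto\inf\{|\xi|\mid\exists t\geq\rho:\|P_{\xi,t}-Q\|<1/\rho\}$ is finite and semialgebraic, and hence is $O(\rho^C)$ for some $C$.
\end{proof}

We often write $z=(w,\tau)\in\C^{n-1}\times\C$. Given $Q\neq0$, let $a(w)$ be its leading coefficient with respect to $\tau$. We denote by $\Delta_Q(w)$ the product of $a$ and the discriminant, with respect to $\tau$, of the square-free part of $Q$. This is a non-zero polynomial, which is homogeneous if $Q$ is. Over a ball without zeros of $\Delta_Q$ we have $Q=a(w)\prod_l(\tau-\tau_l(w))$ with holomorphic functions $\tau_l$, any two of which are identical or everywhere different.

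\subsection{Subharmonic and plurisubharmonic functions}
We need two harmonic measure estimates.

\begin{lemma}\label{annulus}
Let $0\leq a<b$, let $M_1,M_2\geq0$, and let $h$ be subharmonic near $\{a\leq|\lambda|\leq b\}$. Suppose that $h\leq0$ at the real points of this set, $h\leq M_1$ for $|\lambda|=a$, and $h\leq M_2$ for $|\lambda|=b$. Then,
\[
h(\lambda)\leq2M_1a/|\lambda|+2M_2|\lambda|/b,\qquad a<|\lambda|<b.
\]
\end{lemma}
\begin{proof}
The function $\omega(\lambda)=\frac2\pi\arg\frac{1+\lambda}{1-\lambda}$ is harmonic on the upper half of the unit disc. It equals $0$ on the diameter and $1$ on the semicircle, and $\omega(\lambda)\leq2|\lambda|$. Compare $h$ with $M_1\omega(a/\overline\lambda)+M_2\omega(\lambda/b)$ for $\im\lambda>0$, and argue symmetrically for $\im\lambda<0$.
\end{proof}

\begin{lemma}\label{beurling}
For each $\Lambda\geq1$ there is $\theta\in(0,1)$ with the following property. If $h\leq0$ is subharmonic for $|\lambda|<2\Lambda$ and every circle $|\lambda|=\rho$, $0\leq\rho<1$, contains a point where $h\leq-1$, then $h\leq-\theta$ for $|\lambda|\leq\Lambda$.
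\end{lemma}
\begin{proof}
The Beurling--Nevanlinna theorem \cite[Section 4.5]{Ransford} gives $h\leq-\frac2\pi\arcsin\frac13$ for $|\lambda|\leq1/2$. Now apply the three-circles theorem.
\end{proof}

We write $\PSH(V)$ for the set of functions $u:V\to[-\infty,\infty)$ that are locally bounded above, are plurisubharmonic at the regular points, and at each singular point equal their upper limit along regular points. The following is part of the main result of \cite{MTV90}; see also \cite{MTV98}.

\begin{theorem}\cite[Theorems 2.7 and 4.5]{MTV90}\label{MTV}
The operator $P(D)$ has a continuous linear right inverse on $\D'(\R^n)$ if and only if there is $A\geq1$ such that for every $\rho>1$ there is $B>0$ with the following property: each $u\in\PSH(V)$ with
\[
u(z)\leq|\im z|+O(\log(2+|z|))\quad\text{and}\quad u(z)\leq\rho|\im z|,\qquad z\in V,
\]
satisfies $u(z)\leq A|\im z|+B\log(2+|z|)$ on $V$.
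\end{theorem}

\section{Main results}\label{sect-main}

We now formulate our results and illustrate them with examples.

\subsection{Parameter dependence and right inverses}
\begin{theorem}\label{main}
Let $X\subseteq\R^n$ be non-empty, open, and convex. The following statements are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $P(D)$ has a continuous linear right inverse on $C^\infty(X)$.
\item $P(D)$ has a continuous linear right inverse on $\D'(X)$.
\item $P(D)$ is surjective on $C^\infty(X;F)$ for every locally complete locally convex Hausdorff space $F$.
\item $P(D)$ is surjective on $C^\infty(X;\A(\R))$.
\item $P(D)$ has real analytic parameter dependence on $X$.
\item $P$ satisfies $(R)$, and $(H_N)$ for all $N\in\Nor(X)$.
\end{enumerate}
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is known \cite{MTV90}. Theorem \ref{main} follows from the next two results, which are proven in Sections \ref{sect-nec} and \ref{sect-suff}. The first does not require convexity.

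\begin{theorem}\label{necessity}
Let $X\subseteq\R^n$ be non-empty and open. Suppose that for every $f\in C^\infty(X;\A(\R))$ there is a real analytic family $(u_\lambda)_{\lambda\in\R}$ in $\D'(X)$ with $P(D)u_\lambda=f(\cdot)(\lambda)$ for all $\lambda$. Then, $P$ satisfies $(R)$, and $(H_N)$ for all $N\in\Nor(X)$.
\end{theorem}

\begin{theorem}\label{sufficiency}
Let $X\subseteq\R^n$ be non-empty, open, and convex. If $P$ satisfies $(R)$, and $(H_N)$ for all $N\in\Nor(X)$, then $P(D)$ has a continuous linear right inverse on $C^\infty(X)$ and on $\D'(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For locally complete $F$ we have $C^\infty(X;F)=C^\infty(X)\varepsilon F$ \cite{BFJ}, and a right inverse $S$ on $C^\infty(X)$ gives the right inverse $S\varepsilon\,\mathrm{id}_F$. Hence, $(i)\Rightarrow(iii)\Rightarrow(iv)$. A continuous operator on $\D'(X)$ preserves real analytic families, so $(ii)\Rightarrow(v)$. By Theorem \ref{necessity}, each of $(iv)$ and $(v)$ implies $(vi)$. By Theorem \ref{sufficiency}, $(vi)$ implies $(i)$ and $(ii)$.
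\end{proof}

Since $(H_N)$ is a closed condition and is equivalent to $(H_{-N})$, we also obtain the following.

\begin{corollary}
Suppose that $P(D)$ has real analytic parameter dependence on some non-empty open set $X$. Then, $P(D)$ has a continuous linear right inverse on $C^\infty(\R^n)$, and on $C^\infty(X')$ for every convex open set $X'$ such that $\Nor(X')$ lies in the closure of $\Nor(X)\cup(-\Nor(X))$.
\end{corollary}

\begin{remark}
$(i)$ The proof of Theorem \ref{necessity} uses $u_\lambda$ only for $\lambda\in(-6,6)$. Hence, in $(v)$ the parameter space $\R$ may be replaced by any real analytic manifold of positive dimension: compose the data with a real analytic function on the manifold that maps some analytic arc diffeomorphically onto $(-6,6)$.\\
$(ii)$ By Lemma \ref{dense}$(ii)$, for $P$ of bounded degree, $(R)$ and $(H_N)$ are first order statements over the reals about $N$ and the coefficients of $P$. If $X$ is a polyhedron, $\Nor(X)$ consists of the normals of its facets. For polyhedra and algebraic data, the statements in Theorem \ref{main} can therefore be decided by quantifier elimination.
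\end{remark}

\subsection{Examples}
\begin{example}\label{boxes}
Let $Q\neq0$ be real and of degree at most one in each variable. Its irreducible factors involve disjoint sets of variables. Hence, up to a constant, each of them is real and of the form $\alpha+z_l\beta$, with $\alpha$ and $\beta\neq0$ independent of $z_l$. So $Q$ satisfies Lemma \ref{dense}$(iii)$. Consequently, if all elements of $\Lim(P)$ are of this type, the statements in Theorem \ref{main} hold for every product of open intervals.

This applies if $P$ is itself of this type. It also applies to $P=z_1z_2z_3+z_4^2$, because the quadratic term in $z_4$ disappears in every limit. This operator has no fundamental solution with support in $\{x_4\geq0\}$, as follows from \cite[Theorem 12.8.1]{H2} applied to the roots $\pm i\sqrt{z_1z_2z_3}$ near $(t,t,t)$, $t\to\infty$.
\end{example}

\begin{example}\label{cayley}
Let $P=\det$ on the space of real $k\times k$ matrices, $k\geq2$. By Example \ref{boxes}, $P$ satisfies $(R)$. If $N$ has rank one, then $\det(\xi+\tau N)$ is real and affine in $\tau$ for all real $\xi$. This persists in the limit, so $(H_N)$ holds. If $N$ has rank $r\geq2$, there is a real $\xi$ such that $\det(\xi+\tau N)$ is a non-zero multiple of $(\tau^2+1)\tau^{r-2}$, so $(H_N)$ fails. Thus, the statements in Theorem \ref{main} hold if and only if all $N\in\Nor(X)$ have rank one. The unit ball of the operator norm has this property, whereas the Euclidean ball does not.
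\end{example}

\begin{example}
Let $P=z_1^4+z_2^4-z_3^4$. A generic real line through any given real point of the projective plane meets the curve $P=0$ in four distinct points, at most two of which are real. So $(H_N)$ fails for every $N$. By Theorem \ref{necessity}, $P(D)$ does not have real analytic parameter dependence on any non-empty proper open subset of $\R^3$.
\end{example}

\section{Proof of Theorem \ref{necessity}}\label{sect-nec}

In this section, $X$ and $P$ satisfy the hypothesis of Theorem \ref{necessity}. We first turn this hypothesis into a convexity property for a suitable notion of support, and then test this property on explicit sequences.

\subsection{A convexity property}
Fix a sequence $t_j\to\infty$. A sequence $\varphi=(\varphi_j)$ in $\D(\R^n)$, with supports in a fixed compact set, is called \emph{moderate} if there is $C\in\R$ such that $\|\varphi_j\|_k=O(e^{Ct_j})$ for all $k$. It is called \emph{negligible} if this holds with some $C<0$. For moderate $\varphi$, let $\Sigma(\varphi)$ be the set of all $x$ such that $\chi\varphi$ is not negligible for any $\chi\in\D(\R^n)$ with $\chi(x)\neq0$. This set is compact and contains $\Sigma(\Pt\varphi)$. If $\chi=1$ near $\Sigma(\varphi)$, then $\varphi-\chi\varphi$ is negligible.

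For all $k\in\N$ and $\eta\in(0,1)$ there are $k'$ and $C$ such that
\begin{equation}\label{interpolation}
\|\psi\|_k\leq C\|\psi\|_{L^2}^{1-\eta}\|\psi\|_{k'}^\eta
\end{equation}
for test functions $\psi$ supported in a fixed compact set. Hence, a moderate sequence is negligible as soon as its $L^2$-norms are $O(e^{-ct_j})$ for some $c>0$.

\begin{proposition}\label{convexity}
For every compact $K\subseteq X$ there is a compact $K'\subseteq X$ such that, for every sequence $t_j\to\infty$ and every moderate $\varphi$ with $\Sigma(\varphi)\subseteq X$,
\[
\Sigma(\Pt\varphi)\subseteq K\implies\Sigma(\varphi)\subseteq K'.
\]
\end{proposition}
\begin{proof}
Suppose that this fails for $K$. Then, for each $p\in\N$ there are a sequence $(t_j^p)_j$, a moderate sequence $\varphi^p$ with $\Sigma(\varphi^p)\subseteq X$ and $\Sigma(\Pt\varphi^p)\subseteq K$, and a point $x_p\in\Sigma(\varphi^p)$, such that $(x_p)$ leaves every compact subset of $X$. We may assume that $\varphi^p$ is supported in a compact subset of $X$. Choose real $\chi_p\in\D(X)$ with $\chi_p(x_p)=1$ and with locally finite supports in $X$. Fix $\theta\in\D(X)$ equal to $1$ near $K$.

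For the moment, fix $p$ and omit it from the notation. Since $\chi\varphi$ is not negligible, we may pass to a subsequence such that $\|\chi\varphi_j\|_{L^2}\geq e^{-o(t_j)}$. Put $g_j=\chi^2\overline{\varphi_j}/\|\chi\varphi_j\|_{L^2}$. By \eqref{interpolation}, with $\eta$ arbitrarily small,
\[
\|g_j\|_k\leq e^{o(t_j)}\quad\text{for all }k,\qquad\int g_j\varphi_j\geq e^{-o(t_j)}.
\]
There are $c,C>0$ such that, for all $k$,
\[
\|\theta\Pt\varphi_j\|_k=O(e^{Ct_j}),\qquad\|(1-\theta)\Pt\varphi_j\|_k=O(e^{-2ct_j}).
\]
Set $\nu_j=\lceil p(C+2c)t_j\rceil$.

After passing to subsequences once more, the integers $\nu_j^p$ are distinct for distinct pairs $(p,j)$. Define
\[
f(x)(\lambda)=\sum_p\sum_je^{-c_pt_j^p}g_j^p(x)e^{i\nu_j^p\lambda}.
\]
For fixed $p$, the inner series converges, with all its $x$-derivatives, uniformly for $\lambda$ in a fixed strip around $\R$. The outer sum is locally finite in $X$. Hence, $f\in C^\infty(X;\A(\R))$.

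Let $(u_\lambda)$ be a real analytic family of solutions, and apply Lemma \ref{coefficients} to it and the compact set $\supp\theta$. Fix $p\geq1/\eps$, and omit it again. Part $(ii)$ of the lemma gives
\[
\langle u^{\nu_j},\Pt\varphi_j\rangle=e^{-ct_j}\int g_j\varphi_j\geq e^{-ct_j-o(t_j)}.
\]
By part $(i)$, the left-hand side is $O(e^{-\eps\nu_j+Ct_j})+O(e^{-2ct_j})=O(e^{-2ct_j})$, a contradiction.
\end{proof}

As for ordinary supports \cite[Section 10.6]{H2}, translation invariance sharpens this result.

\begin{corollary}\label{distance}
Let $X\neq\R^n$. If $\varphi$ is moderate and $\emptyset\neq\Sigma(\varphi)\subseteq X$, then $d(\Sigma(\varphi))=d(\Sigma(\Pt\varphi))$.
\end{corollary}
\begin{proof}
Suppose that $r=d(\Sigma(\varphi))<d(\Sigma(\Pt\varphi))$. Then, $K=\Sigma(\Pt\varphi)+\overline B_r$ is a compact subset of $X$. Applying Proposition \ref{convexity} to the translates of $\varphi$ by vectors in $B_r$, we find $\Sigma(\varphi)+B_r\subseteq K'$. This is impossible, as the closure of the left-hand side meets $\partial X$.
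\end{proof}

\subsection{Necessity of the condition $(R)$}
If $(R)$ fails, there are test functions with very small support that are negligible modulo the range of $\Pt$, although they are large on certain exponential solutions.

\begin{lemma}\label{example}
Suppose that $P$ does not satisfy $(R)$. There are $t_j\to\infty$, $\gamma>0$, and $z_j\in V$ with $|\im z_j|\leq\gamma t_j$ such that the following holds. For all $A,\rho>0$ there are $\ell\in(0,\rho]$ and moderate sequences $\psi$ in $\D(B_\ell)$ and $\varphi$ in $\D(B_\rho)$ such that $\psi-\Pt\varphi$ is negligible and $|\widehat\psi_j(z_j)|\geq e^{A\ell t_j}$ for large $j$.
\end{lemma}
\begin{proof}
There are $Q\in\Lim(P)$, a polynomial $g$ vanishing on $V(Q)\cap\R^n$, and $\zeta_0\in V(Q)$ with $g(\zeta_0)\neq0$. Write $Q=\lim P_j$, where $P_j=P_{\xi_j,t_j}$ is as in Lemma \ref{log}. The numbers $c_j=\|P(\xi_j+t_j\,\cdot\,)\|$ are bounded away from $0$. By Hurwitz's theorem, there are $\zeta_j\in V(P_j)$ with $\zeta_j\to\zeta_0$. Put $z_j=\xi_j+t_j\zeta_j$ and $\gamma=1+\sup_j|\im\zeta_j|$.

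Set $G(\zeta)=g(\zeta)e^{-\zeta\cdot\zeta}$ and $T=2A+\gamma+4$. Choose $\eta>0$ so small that
\[
|G(\zeta)|^\eta\leq e\quad\text{for }|\im\zeta|\leq T,\qquad|G(\zeta_0)|^\eta>e^{-1}.
\]
Let $\eps>0$, to be fixed later, and let $L_j=\lceil\eps\eta t_j\rceil$. We write
\[
I_j[\Phi](x)=\int_{\R^n}\Phi(\zeta)e^{-ix\cdot(\xi_j+t_j\zeta)}\,\mathrm{d}\zeta,
\]
so that $\Pt I_j[\Phi]=c_jI_j[P_j\Phi]$. The estimates below hold for each fixed multi-index $\alpha$, uniformly in $x$.

Put $\tilde\psi_j=I_j[G^{L_j}]$. Moving the integration to $\R^n-iTx/|x|$, and keeping one factor $G$ for integrability, we obtain
\begin{equation}\label{psi}
|\partial^\alpha\tilde\psi_j(x)|\leq e^{(\eps-T|x|+o(1))t_j}.
\end{equation}
By Fourier inversion and analytic continuation, for large $j$,
\begin{equation}\label{psihat}
\Big|\int\tilde\psi_j(x)e^{ix\cdot z_j}\,\mathrm{d}x\Big|=(2\pi/t_j)^n|G(\zeta_j)|^{L_j}\geq e^{-\eps t_j}.
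\end{equation}

The set $Z=\{\zeta\in\R^n\mid|G(\zeta)|^\eta\geq e^{-T}\}$ is compact and does not meet $V(Q)$. So there is $\delta>0$ such that $|P_j|\geq\delta$ on the complex $2\delta$-neighborhood of $Z$ for large $j$. By \cite[Theorem 1.4.2]{H1}, there are $\beta_j\in\D(Z+B_\delta)$ with $0\leq\beta_j\leq1$, $\beta_j=1$ on $Z$, and $|\partial^\kappa\beta_j|\leq(CL_j)^{|\kappa|}$ for $|\kappa|\leq L_j$. Here and below, $C$ does not depend on $\eps$, $j$, or $\alpha$. Put $\tilde\varphi_j=c_j^{-1}I_j[\beta_jG^{L_j}/P_j]$. Then, $\tilde\psi_j-\Pt\tilde\varphi_j=I_j[(1-\beta_j)G^{L_j}]$, and therefore
\begin{equation}\label{error}
|\partial^\alpha(\tilde\psi_j-\Pt\tilde\varphi_j)(x)|\leq e^{(-T\eps+o(1))t_j}.
\end{equation}
In the integral for $\partial^\alpha\tilde\varphi_j$, we integrate by parts $L_j$ times in a variable $\zeta_l$ for which $|x_l|$ is maximal. The Cauchy estimates give $|\partial^\alpha\tilde\varphi_j(x)|\leq e^{o(t_j)}(CL_j/(t_j|x|))^{L_j}$. Hence, with $\Lambda=\max\{2,2C\eta e^{T/\eta}\}$,
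\begin{equation}\label{phi}
|\partial^\alpha\tilde\varphi_j(x)|\leq e^{(-T\eps+o(1))t_j},\qquad|x|\geq\Lambda\eps.
\end{equation}

Now fix $\eps=\rho/(2\Lambda)$ and $\ell=2\eps$. Take $\chi_1\in\D(B_\ell)$ equal to $1$ on $B_\eps$ and $\chi_2\in\D(B_\rho)$ equal to $1$ on $B_{\Lambda\eps}$. The sequences
\[
\psi_j=e^{(T-2)\eps t_j}\chi_1\tilde\psi_j,\qquad\varphi_j=e^{(T-2)\eps t_j}\chi_2\tilde\varphi_j
\]
are moderate. We have
\[
\psi_j-\Pt\varphi_j=e^{(T-2)\eps t_j}\big((\chi_1-\chi_2)\tilde\psi_j+\chi_2(\tilde\psi_j-\Pt\tilde\varphi_j)-[\Pt,\chi_2]\tilde\varphi_j\big),
\]
which is negligible by \eqref{psi}, \eqref{error}, and \eqref{phi}. Since $T\geq\gamma+4$, \eqref{psi} shows that inserting $\chi_1$ changes the integral in \eqref{psihat} by at most $e^{(-3\eps+o(1))t_j}$. Thus, $|\widehat\psi_j(z_j)|\geq\frac12e^{(T-3)\eps t_j}\geq e^{A\ell t_j}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity} (condition $(R)$)]
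We may assume that $K=\overline B_r\subseteq X$. Let $K'\supseteq K$ be as in Proposition \ref{convexity}. Choose $\rho\in(0,r]$ such that $L=K'+\overline B_\rho$ satisfies $L+\overline B_\rho\subseteq X$, and choose $R$ with $L\subseteq B_R$. Suppose that $(R)$ fails. Apply Lemma \ref{example} with some $A>2\gamma R/r$, and put $e=\psi-\Pt\varphi$.

We claim that for $1\leq p\leq r/\ell$ the convolution power $\psi^{*p}$ can be written as
\[
\psi^{*p}=\Pt\varphi^{(p)}+e^{(p)},
\]
with $\varphi^{(p)}$ moderate, $e^{(p)}$ negligible, and both supported in $L$. This is clear for $p=1$. If it holds for $p$ and $p+1\leq r/\ell$, then
\[
\psi^{*(p+1)}=\Pt\varphi'+e^{(p)}*e,\qquad\varphi'=\varphi^{(p)}*\psi+e^{(p)}*\varphi.
\]
The sequence $\varphi'$ is moderate and supported in $L+\overline B_\rho\subseteq X$, and $\Sigma(\Pt\varphi')=\Sigma(\psi^{*(p+1)})\subseteq K$. Hence, $\Sigma(\varphi')\subseteq K'$. The claim for $p+1$ follows with $\varphi^{(p+1)}=\chi\varphi'$, where $\chi\in\D(L)$ equals $1$ near $K'$.

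Take $p=\lfloor r/\ell\rfloor\geq r/(2\ell)$. Since $P(z_j)=0$, we obtain for large $j$
\[
e^{Art_j/2}\leq|\widehat\psi_j(z_j)|^p=|(e_j^{(p)})\widehat{\ }\,(z_j)|\leq e^{\gamma Rt_j},
\]
which contradicts the choice of $A$.
\end{proof}

\subsection{Necessity of the condition $(H_N)$}
\begin{proof}[Proof of Theorem \ref{necessity} (condition $(H_N)$)]
After a rotation, $N$ is the last coordinate vector. We write $x=(x',s)$. Suppose that $Q\in\Lim(P)$ and $w_0\in\R^{n-1}$ are such that $Q(w_0,\cdot)\not\equiv0$ has a non-real zero. By $(R)$ and Lemma \ref{dense}, $Q$ is a multiple of a real polynomial. So there are $c>0$ and a closed disc $\Omega\subseteq\{\im\tau\leq-c\}$ such that $Q(w_0,\cdot)$ has $\mu\geq1$ zeros in $\Omega$ and none on $\partial\Omega$.

Write $Q=\lim P_j$, where $P_j=P_{\xi_j,t_j}$ is as in Lemma \ref{log}. Let $\Pi\subseteq\C^{n-1}$ be the closed polydisc of radius $2$. There is $\delta>0$ such that, for large $j$ and $\zeta$ near $\Pi$, the polynomial $P_j(w_0+\delta\zeta,\cdot)$ has exactly $\mu$ zeros in $\Omega$ and none on $\partial\Omega$. Summing over these zeros $\tau$, with multiplicities, we define
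\[
k_j(x,\zeta)=\sum_\tau e^{-ix\cdot(\xi_j+t_j(w_0+\delta\zeta,\tau))}.
\]
This function is holomorphic in $\zeta$ and is annihilated by $\Pt$. For small $\eps>0$, put $L_j=\lceil\eps t_j\rceil$ and
\[
\tilde\varphi_j(x)=\int_{[-1,1]^{n-1}}k_j(x,\zeta)\prod_{l=1}^{n-1}(1-\zeta_l^2)^{L_j}\,\mathrm{d}\zeta.
\]
Then,
\[
\Pt\tilde\varphi_j=0,\qquad\tilde\varphi_j(0)\geq e^{-o(t_j)},\qquad|\tilde\varphi_j(x)|\leq Ce^{-cst_j}\quad\text{for }s\geq0.
\]
Here and below, $C$ does not depend on $\eps$ or $j$. Note that $k_j(x,\zeta)$ is the product of $e^{-it_j\delta x'\cdot\zeta}$, a unimodular factor independent of $\zeta$, and $k_j((0,s),\zeta)$. For $|s|\leq\eps$, the last factor is bounded by $C^{L_j}$ on $\Pi$. We integrate by parts $L_j$ times in a variable $\zeta_l$ for which $|x_l|$ is maximal. No boundary terms occur, and the Cauchy estimates give $|\tilde\varphi_j(x)|\leq(CL_j/(t_j|x'|))^{L_j}$. Hence, there is $\Lambda$, independent of $\eps$, such that for large $j$
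\[
|\tilde\varphi_j(x)|\leq e^{-\eps t_j},\qquad|s|\leq\eps,\ |x'|\geq\Lambda\eps.
\]

Let $\chi$ be a test function supported in $\{|x'|<2\Lambda\eps,\ |s|<\eps\}$ and equal to $1$ near $\{|x'|\leq\Lambda\eps,\ |s|\leq\eps/2\}$. The sequence $\varphi_j=\chi\tilde\varphi_j$ is moderate, and the above estimates show that
\[
0\in\Sigma(\varphi)\subseteq\{|x'|\leq\Lambda\eps,\ -\eps\leq s\leq0\}.
\]
Since $\Sigma(\Pt\varphi)\subseteq\Sigma(\varphi)\cap\supp\nabla\chi$, we also have $s\leq-\eps/2$ on $\Sigma(\Pt\varphi)$.

Let $c_0+B_r\subseteq X$ with $c_0+rN\in\partial X$, and put $x_0=c_0+rN/2$, so that $d(x_0)=r/2$. If $\eps$ is small, then $x_0+\Sigma(\varphi)\subseteq X$ and $x_0+\Sigma(\Pt\varphi)\subseteq c_0+B_{r/2}$. Therefore,
\[
d(x_0+\Sigma(\varphi))\leq r/2<d(x_0+\Sigma(\Pt\varphi)),
\]
in contradiction with Corollary \ref{distance}.
\end{proof}

\section{Proof of Theorem \ref{sufficiency}}\label{sect-suff}

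We construct fundamental solutions that vanish on a given compact subset of $X$. Condition $(H_N)$ takes care of poles near $\partial X$, and condition $(R)$ of poles far away.

\subsection{Fundamental solutions almost supported in a half space}\label{sub-half}
\begin{proposition}\label{half}
Suppose that $P$ satisfies $(H_N)$. For all $R,\eps>0$ there is $E\in\D'(B_R)$ with $P(D)E=\delta_0$ and $\supp E\subseteq\{x\mid x\cdot N\geq-\eps\}$.
\end{proposition}

In this subsection, we assume $(H_N)$ and take $N$ to be the last coordinate vector. We first show that $(H_N)$ improves itself by a power.

\begin{lemma}\label{gap}
There are $\gamma,r_0>0$ such that, for $r\geq r_0$ and $\xi\in\R^{n-1}$, no holomorphic function $\tau$ on $B(\xi,r)$ satisfies
\[
P(w,\tau(w))=0\quad\text{and}\quad-r^{1+\gamma}\leq\im\tau(w)\leq-r,\qquad\forall w\in B(\xi,r).
\]
\end{lemma}
\begin{proof}
For $M\geq1$, let $S_M$ be the set of all $r\geq1$ for which there are $\xi\in\R^{n-1}$ and $\tau_0\in\C$, with $-Mr\leq\im\tau_0\leq-r$, such that $P(w,\cdot)$ has a zero in $\{|\tau-\tau_0|\leq r/2\}$ for each real $w$ with $|w-\xi|\leq r/(8M)$.

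The set $S_M$ is bounded. Otherwise, along a sequence $r\to\infty$, the polynomials $P_{(\xi,\re\tau_0),r}$ converge to some $Q\in\Lim(P)$. For each real $w$ with $|w|\leq1/(8M)$, $Q(w,\cdot)$ then has a zero with imaginary part at most $-1/2$. By $(H_N)$, $Q(w,\cdot)\equiv0$ for all these $w$, which gives the contradiction $Q=0$. The function $M\mapsto\sup(S_M\cup\{1\})$ is thus finite and semialgebraic. Hence, there is $\gamma>0$ such that it is smaller than $M^{1/\gamma}$ for large $M$.

Let $\tau$ be as in the statement and put $M=r^\gamma$. By the Borel--Carath\'eodory inequality, $|\tau(w)-\tau(\xi)|\leq2r/7$ for $|w-\xi|\leq r/(8M)$. So $r=M^{1/\gamma}\in S_M$, which is impossible for large $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
We may assume that $\eps\leq R$. Let $\mu$ be the degree of $P$ in $\tau$ and let $a(w)$ be the leading coefficient. If $\mu=0$, the tensor product of a fundamental solution in $x'$ with $\delta_0(s)$ will do, so let $\mu\geq1$. For $\varphi\in\D(B_R)$ we set
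\[
\Phi(w,s)=\int\varphi(x',s)e^{ix'\cdot w}\,\mathrm{d}x',
\]
and define $F$ in the same way from $\Pt\varphi$. Then, $P(w,i\partial_s)\Phi=F$. Put $\langle w\rangle=2+|w|$. We will find $k$ and $C_0$ such that
\begin{equation}\label{goal}
\sup_{s\geq-\eps}|\Pt\varphi|\leq1\implies|\Phi(\xi,0)|\leq C_0\langle\xi\rangle^k,\quad\forall\xi\in\R^{n-1}.
\end{equation}
Applying this to $(1-\Delta_{x'})^{k+n}\varphi$, we see that $|\varphi(0)|$ is bounded by a constant times the supremum over $\{s\geq-\eps\}$ of finitely many derivatives of $\Pt\varphi$. The Hahn--Banach theorem then yields $E$.

Let $\varphi$ be as in \eqref{goal} and define
\[
m(s)=\sup\{\langle\xi\rangle^{-k}|\partial_s^p\Phi(\xi,s')|\mid\xi\in\R^{n-1},\ s'\geq s,\ 0\leq p<\mu\}<\infty.
\]
We claim that there are $k\in\N$, $\theta\in(0,1)$, and $L_0$, all independent of $\varphi$, such that for $s\geq-\eps$ and $L\geq L_0$
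\begin{equation}\label{step}
m(s)\leq e^L\implies m(s+\mu k^{1+\gamma}L^{-\gamma})\leq e^{(1-\theta)L}.
\end{equation}
This suffices. Indeed, enlarge $L_0$ so that $\mu k^{1+\gamma}L_0^{-\gamma}\leq\eps(1-(1-\theta)^\gamma)$. Start at $s=-\eps$ with any sufficiently large $L$, and iterate \eqref{step} until the exponent drops below $L_0$. The shifts form a geometric progression with sum at most $\eps$. So $m(0)\leq e^{L_0}$, which gives \eqref{goal}.

We now prove \eqref{step}. Fix $\xi_0\in\R^{n-1}$ and put
\[
t=L+k\log\langle\xi_0\rangle,\qquad r=t/k,\qquad h=tr^{-1-\gamma}\leq k^{1+\gamma}L^{-\gamma}.
\]
Note that $\langle\xi_0\rangle\leq e^r$. The constants $C$ and $\Lambda$ below depend only on $P$ and $R$; in particular, they do not depend on $k$. The inequalities hold for $L\geq L_0$, where $L_0$ may depend on $k$.

\emph{A priori bounds.} Let $\Lambda\geq7$, and let $\xi_1$ maximize $|\Delta_P|$ on the closed real ball of radius $\Lambda r$ about $\xi_0$. By the equivalence of norms on polynomials of bounded degree, we can fix $\Lambda$ so large that $|\Delta_P|\geq|\Delta_P(\xi_1)|/2\geq1/C$ on $B(\xi_1,7r)$. On this ball,
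\[
P(w,\tau)=a(w)\prod_{l=1}^\mu(\tau-\tau_l(w))
\]
with $\tau_l$ holomorphic. Since $a$ divides $\Delta_P$, both $1/|a|$ and the $|\tau_l|$ are bounded there by $C\langle w\rangle^C\leq e^{Cr}$.

Let $s'\geq s$ and $p<\mu$. For real $\xi$ and a real unit vector $\eta$, we apply the Phragm\'en--Lindel\"of theorem in the upper half-plane to $\lambda\mapsto\partial_s^p\Phi(\xi+\lambda\eta,s')/(\lambda+i\langle\xi\rangle)^k$. This gives $|\partial_s^p\Phi(w,s')|\leq2^ke^L\langle w\rangle^ke^{R|\im w|}$ for all $w$. Hence,
\begin{equation}\label{apriori}
|\partial_s^p\Phi|\leq e^{t+Cr},\qquad|F|\leq e^{Cr}\qquad\text{on }B(\xi_0,3\Lambda r)\times[s,\infty).
\end{equation}
For $w\in B(\xi_1,7r)$ we define $\Psi_\mu=\Phi$ and $\Psi_{l-1}=(\partial_s+i\tau_l)\Psi_l$, so that $\Psi_0=F/(i^\mu a)$. On $B(\xi_1,7r)\times[s,\infty)$ we then have
\begin{equation}\label{apriori2}
|\Psi_0|\leq e^{Cr},\qquad|\Psi_l|\leq e^{t+Cr},\quad1\leq l\leq\mu.
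\end{equation}

\emph{Induction over the roots.} Let $\theta_0$ be the constant of Lemma \ref{beurling} corresponding to the value $3$. We show that
\begin{equation}\label{induction}
|\Psi_l|\leq e^{(1-\theta_0^l)t+Cr}\qquad\text{on }B(\xi_1,2r)\times[s+lh,\infty).
\end{equation}
This holds for $l=0$. Assume it for $l-1$, and fix $s'\geq s+lh$. We call $w\in B(\xi_1,2r)$ good if $\im\tau_l(w)>-r$ or $\im\tau_l(w)<-r^{1+\gamma}$. We integrate the equation $(\partial_s+i\tau_l)\Psi_l=\Psi_{l-1}$, whose homogeneous solutions have modulus proportional to $e^{s\im\tau_l}$. In the first case we integrate from $R$, where $\Psi_l$ vanishes, and get
\[
|\Psi_l(w,s')|\leq2Re^{2Rr}\sup_{\sigma\geq s'}|\Psi_{l-1}(w,\sigma)|.
\]
In the second case we integrate from $s'-h$ and get
\[
|\Psi_l(w,s')|\leq e^{-t}|\Psi_l(w,s'-h)|+h\sup_{\sigma\geq s'-h}|\Psi_{l-1}(w,\sigma)|.
\]
In both cases, $|\Psi_l(w,s')|\leq e^{(1-\theta_0^{l-1})t+Cr}$.

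By Lemma \ref{gap}, there is a good point $w_1\in B(\xi_1,r)$. Consider any complex line through $w_1$. By the maximum principle for $\pm\im\tau_l$, each circle in this line with center $w_1$ and radius less than $r$ contains a good point. In view of \eqref{apriori2}, we may apply Lemma \ref{beurling} on this line, with $r$ as unit of length, to
\[
(\log|\Psi_l(\cdot,s')|-t-Cr)/(\theta_0^{l-1}t).
\]
This gives the bound in \eqref{induction} on $B(w_1,3r)\supseteq B(\xi_1,2r)$.

\emph{Conclusion.} For $p<\mu$, $\partial_s^p\Phi$ is a linear combination of $\Psi_1,\ldots,\Psi_\mu$ whose coefficients are polynomials in the $\tau_l$. Hence, it is bounded by $e^{(1-\theta_0^\mu)t+Cr}$ on $B(\xi_1,2r)\times[s+\mu h,\infty)$. We apply Lemma \ref{beurling} once more, on a complex line through $\xi_1$ and $\xi_0$, using \eqref{apriori}. We find $\theta>0$, independent of $k$, such that
\[
|\partial_s^p\Phi(\xi_0,s')|\leq e^{(1-2\theta)t+Cr},\qquad s'\geq s+\mu h.
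\]
Finally, we choose $k\geq C/\theta$. Then, the right-hand side is at most $e^{(1-\theta)t}\leq e^{(1-\theta)L}\langle\xi_0\rangle^k$. This proves \eqref{step}.
\end{proof}

\subsection{Fundamental solutions with distant poles}\label{sub-infinity}
The main step here is a radial estimate that is uniform with respect to the center.

\begin{proposition}\label{radial}
Suppose that $P$ satisfies $(R)$. There is $A\geq1$ with the following property. Let $u\in\PSH(V)$ be non-negative and vanish on $V\cap\{|\im z|\leq A\}$. Let $\xi\in\R^n$, and let $M(r)$ be the supremum of $u$ over $V\cap B(\xi,r)$, or $0$ if this set is empty. Then,
\[
M(a)/a\leq AM(b)/b,\qquad A\leq a\leq b.
\]
\end{proposition}
\begin{proof}
Suppose that, for each $j$, the statement with $A=j$ fails for $u_j$, $\xi_j$, $a_j$, and $b_j$. We regard $u_j$ as a function on $V_j=V-\xi_j$. Put $q_j(r)=M_j(r)/r$. This is positive for $r\geq a_j$, and
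\begin{equation}\label{monotone}
q_j(r)\leq(r'/r)q_j(r'),\qquad r\leq r'.
\end{equation}
We have $L_j:=q_j(a_j)/q_j(b_j)\to\infty$. We are free to pass to subsequences and to shrink the intervals $[a_j,b_j]$, as long as this remains true.

\emph{Step 1. Reduction to a conical range.} Let $(F_j)$ be a sequence of non-zero polynomials of degree at most $m$, with homogeneous parts $F_{j,l}$. The interval $[a_j,b_j]$ splits into at most $m+1$ intervals, on each of which one of the functions $r\mapsto\|F_{j,l}\|r^l$ is the largest. Along a subsequence, we can select one of these, say $[\alpha_j,\beta_j]$, with a fixed dominant index $k$ and with $\Lambda_j^3:=q_j(\alpha_j)/q_j(\beta_j)\to\infty$. We replace $[a_j,b_j]$ by $[\Lambda_j\alpha_j,\beta_j/\Lambda_j]$. By \eqref{monotone}, this interval is non-empty and the new value of $L_j$ is at least $\Lambda_j$. On it, $\|F_{j,l}\|r^l\leq\Lambda_j^{-1}\|F_{j,k}\|r^k$ for $l\neq k$. Put
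\[
\mathbb{A}_j=\{\lambda\in\C\mid a_j\leq|\lambda|\leq b_j\}.
\]
Along a further subsequence, $\|F_{j,k}\|^{-1}\lambda^{-k}F_j(\lambda\,\cdot\,)$ converges, uniformly for $\lambda\in\mathbb{A}_j$, to a homogeneous polynomial of norm $1$.

We first apply this to $F_j=P(\xi_j+\cdot)$, and call the limit $H$. Since $a_j\geq j$, we have $H\in\Lim(P)$. Since $V_j$ meets $B(0,a_j)$, $H$ is not constant. We rotate the real coordinates so that $H(0,\ldots,0,1)\neq0$. We then apply the same procedure to $F_j=\Delta_P(\xi_j'+\cdot)$, where $\xi_j'$ consists of the first $n-1$ coordinates of $\xi_j$, and call the limit $\Delta_0$.

\emph{Step 2. Transfer to the cone.} Set
\[
U=\{w\in\C^{n-1}\setminus\{0\}\mid\Delta_0(w)\Delta_H(w)\neq0\},\qquad Y=V(H)\cap(U\times\C).
\]
The complex manifold $Y$ is a finite covering of $U$ and is invariant under multiplication by $\C\setminus\{0\}$. Its components are the sets $V(g)\cap Y$, where $g$ is an irreducible factor of $H$. For $\zeta=(w,\tau)\in Y$, let $3\varrho(\zeta)$ be the minimum of $|w|$ and the distances from $\tau$ to the other zeros of $H(w,\cdot)$. Define
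\[
\phi_j(\zeta)=\sup\big(\{0\}\cup\{u_j(w,\tau')\mid(w,\tau')\in V_j,\ |\tau'-\tau|<\varrho(\zeta)\}\big).
\]
Then, $0\leq\phi_j(\zeta)\leq M_j(2|\zeta|)$.

Let $\sigma$ be a holomorphic root of $H$ near a closed ball $W\subseteq U$. By Step 1, for large $j$ and all $\lambda\in\mathbb{A}_j$, the part of $\lambda^{-1}V_j$ over $W$ is a disjoint union of graphs of holomorphic functions. By Rouch\'e's theorem, at least one of these functions comes within distance $2\varrho$ of $\sigma$, and all those that do converge to $\sigma$, uniformly on $W$ and in $\lambda$. Note that $\varrho(\lambda\zeta)=|\lambda|\varrho(\zeta)$. Hence, for each compact $Z\subseteq Y$ and large $j$, $\phi_j$ is plurisubharmonic near $\mathbb{A}_j\cdot Z$, being locally a finite maximum of such functions.

\emph{Step 3. Real sheets.} Let $Y_0$ be a component of $Y$. By $(R)$ and Lemma \ref{dense}, $Y_0$ contains a real point, near which it is a graph
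\[
\zeta(w)=(w,\sigma(w)),\qquad w\in B(w_0,4\delta),
\]
with $w_0$ real and $\sigma$ real at real points. By homogeneity, we may assume that $|\zeta(w)|<1/2$. We claim that for large $j$
\begin{equation}\label{real}
\phi_j(\lambda\zeta(w))=0,\qquad\forall\lambda\in\mathbb{A}_j\cap\R,\ w\in B(w_0,2\delta)\cap\R^{n-1}.
\end{equation}
Suppose not. Along a subsequence, there are real $\lambda_j$, real $w_j\to w_*$ in $\overline{B}(w_0,2\delta)$, and holomorphic functions $\sigma_j\to\sigma$ on $B(w_0,3\delta)$, with graphs in $\lambda_j^{-1}V_j$, such that $u_j$ is positive at $\lambda_j(w_j,\sigma_j(w_j))$. Put $y_j=\im\sigma_j(w_j)$. Then, $y_j\to0$, while $t_j:=|\lambda_jy_j|>j$ by the hypothesis on $u_j$.

Let $\eta_j=\xi_j+\lambda_j(w_j,\re\sigma_j(w_j))\in\R^n$. The polynomial $z\mapsto P(\eta_j+\lambda_jy_jz)$ vanishes on the graph of
\[
w\mapsto\big(\sigma_j(w_j+y_jw)-\re\sigma_j(w_j)\big)/y_j,
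\]
and these functions converge locally uniformly to $i+\nabla\sigma(w_*)\cdot w$. Hence, any cluster point $Q\in\Lim(P)$ of $(P_{\eta_j,t_j})$ vanishes on one of the hyperplanes $\tau=\pm i+\nabla\sigma(w_*)\cdot w$. As $\nabla\sigma(w_*)$ is real, $Q$ has a linear factor without real zeros. This contradicts $(R)$ and proves \eqref{real}.

\emph{Step 4. A limit function.} By \eqref{monotone}, $b_j/a_j\geq L_j$. Choose $r_j\in[L_j^{1/2}a_j,b_j]$ such that $q_j(r_j)$ is at least half the supremum of $q_j$ on this interval. Then \eqref{monotone} gives $q_j(r_j)\geq\frac12L_j^{1/2}q_j(b_j)$, and thus $b_j/r_j\to\infty$. Moreover,
\begin{equation}\label{doubling}
M_j(\rho r_j)\leq2\max\{1,\rho\}M_j(r_j),\qquad0<\rho\leq b_j/r_j.
\end{equation}
Put $v_j(\zeta)=\phi_j(r_j\zeta)/M_j(r_j)$. On each compact subset of $Y$, for large $j$, $v_j$ is plurisubharmonic and $0\leq v_j(\zeta)\leq2+4|\zeta|$. The upper semicontinuous regularization $v$ of $\limsup v_j$ is therefore plurisubharmonic on $Y$ and satisfies the same bounds.

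Let $Y_0$ and $\zeta(w)$ be as in Step 3, and fix $\lambda\neq0$. For real $w\in B(w_0,2\delta)$, we apply Lemma \ref{annulus} on $\mathbb{A}_j$ to $\phi_j(\,\cdot\,\zeta(w))$. By \eqref{real}, for large $j$,
\[
v_j(\lambda\zeta(w))\leq\frac{2a_j}{|\lambda|r_j}+2|\lambda|\frac{q_j(b_j)}{q_j(r_j)}\leq4L_j^{-1/2}\big(|\lambda|^{-1}+|\lambda|\big).
\]
Now let $w\in B(w_0,\delta)$ be non-real. We apply Lemma \ref{annulus}, with $a=0$, on the disc $\{\re w+\kappa\im w/|\im w|\mid|\kappa|\leq\delta\}$, and get $\limsup v_j(\lambda\zeta(w))\leq C_\lambda|\im w|$. This bound passes to $v$. Consequently,
\begin{equation}\label{lines}
v(\lambda\zeta(w))=0,\qquad\forall\lambda\neq0,\ w\in B(w_0,\delta)\cap\R^{n-1}.
\end{equation}

\emph{Step 5. The function $v$ vanishes.} The function $(\zeta,\lambda)\mapsto v(\lambda\zeta)$ extends plurisubharmonically to $Y_0\times\C$, with values at most $2$ for $\lambda=0$. Let $R(\zeta)$ be the radius of the largest disc about $\lambda=0$ on which this extension is less than $3$. Over each coordinate ball of $Y_0$, the set where it is less than $3$ is pseudoconvex. Hence, $-\log R$ is plurisubharmonic or identically $-\infty$ \cite[Chapter I, Theorem 7.2]{Dem}. By \eqref{lines}, it equals $-\infty$ on the graph of $\sigma$ over a real ball, which is not pluripolar. As $Y_0$ is connected, $R\equiv\infty$, that is, $v<3$ on $Y_0$.

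The maximum of $v$ over the fibers of $Y_0\to U$ is a bounded plurisubharmonic function on $U$. It extends to $\C^{n-1}$, and is thus constant. So $v$ attains its maximum on $Y_0$ and is constant there. By \eqref{lines}, $v=0$ on $Y_0$. Since $Y_0$ was arbitrary, $v_j\to0$ pointwise on $Y$.

\emph{Step 6. The contradiction.} Choose $\Lambda\geq1$ such that the zeros of $H(w,\cdot)$, $|w|\leq2$, satisfy $|\tau|<\Lambda$. For large $j$, the set $r_j^{-1}V_j\cap\{|w|<2,\ |\tau|<\Lambda\}$ is a finite branched covering of $B(0,2)$. Let $\psi_j(w)$ be the maximum of $u_j(r_j\,\cdot\,)/M_j(r_j)$ over its fiber above $w$. This function is plurisubharmonic outside the zero set of $\Delta_P(\xi_j'+r_j\,\cdot\,)$, and $0\leq\psi_j\leq2(2+\Lambda)$ by \eqref{doubling}. Hence, its restriction to the complement of that zero set has a plurisubharmonic extension $\tilde\psi_j$ to $B(0,2)$. The supremum of $u_j$ over an open set is not changed by omitting a nowhere dense analytic subset, so $\sup_{B(0,1)}\tilde\psi_j\geq1$.

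For each $w\in U\cap B(0,2)$ and large $j$, we have $\tilde\psi_j(w)=\max\{v_j(w,\tau)\mid(w,\tau)\in Y\}$, which tends to $0$. By dominated convergence and the sub-mean value inequality, $\sup_{B(0,1)}\tilde\psi_j\to0$. This contradiction finishes the proof.
\end{proof}

\begin{corollary}\label{global}
Suppose that $P$ satisfies $(R)$. There is a continuous linear right inverse $S$ of $P(D)$ on $\D'(\R^n)$. For each $\rho>0$ there is $\rho'\geq\rho$ such that $Sg=0$ on $B_\rho$ whenever $g=0$ on $B_{\rho'}$.
\end{corollary}
\begin{proof}
Let $A$ be as in Proposition \ref{radial}, let $u$ and $\rho$ be as in Theorem \ref{MTV}, and let $z\in V$. We apply the proposition to $\max\{u-\rho A,0\}$ with $\xi=\re z$ and $a=|\im z|+A$. Since $\limsup_{b\to\infty}M(b)/b\leq1$, we obtain $u(z)\leq A|\im z|+A^2+\rho A$. Theorem \ref{MTV} now provides $S$. For the last statement, note that the transpose of $S$ maps the Fr\'echet space $\D(\overline B_\rho)$ into $\D(B_{\rho'})$ for some $\rho'$.
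\end{proof}

\subsection{Proof of the result}
It remains to combine the two constructions.

\begin{proof}[Proof of Theorem \ref{sufficiency}]
By Corollary \ref{global} and \cite[Theorem 2.7]{MTV90}, we may assume that $X\neq\R^n$. We first show that for each compact $K\subseteq X$ there is a compact $K'\subseteq X$ such that, for every $y\in X\setminus K'$, some $E\in\D'(\R^n)$ with $P(D)E=\delta_y$ vanishes near $K$.

Let $K\subseteq B_\rho$, and let $S$ and $\rho'$ be as in Corollary \ref{global}. Put $\eps=d(K)/3$ and
\[
K'=\{y\in X\mid|y|\leq\rho',\ d(y)\geq\eps\}.
\]
If $|y|>\rho'$, we take $E=S\delta_y$. Let $|y|\leq\rho'$ and $d(y)<\eps$. By \eqref{support}, there is $N\in\Nor(X)$ with $(x-y)\cdot N<-2\eps$ for all $x\in K$. A translate of the distribution from Proposition \ref{half} gives $E_1\in\D'(B_{2\rho'})$ that satisfies $P(D)E_1=\delta_y$ and vanishes near $K$. Take $\chi\in\D(B_{2\rho'})$ equal to $1$ near $\overline B_{\rho'}$. Then, $g=P(D)(\chi E_1)-\delta_y$ vanishes on $B_{\rho'}$, and $E=\chi E_1-Sg$ has the required properties.

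Let $(K_p)_{p\geq0}$ be an exhaustion of $X$ by compact sets, with $K_0=\emptyset$. Choose the corresponding sets $K_p'\supseteq K_p$ increasing, with $K_0'=\emptyset$. For $y\in X$, let $p(y)$ be the largest $p$ such that $y\notin K_p'$. By the above, there are a fundamental solution $E_y\in\D'(\R^n)$ and an open ball $U_y$ about $y$, of radius at most $\min\{1,d(y)/2\}$, such that
\[
(U_y+\supp E_y)\cap K_{p(y)}=\emptyset.
\]
Let $(\chi_l)_{l\in\N}$ be a locally finite partition of unity on $X$ with $0\neq\chi_l\in\D(U_{y_l})$. The points $y_l$ leave every compact subset of $X$, so $p(y_l)\to\infty$. Hence, the sum
\[
f\mapsto\sum_l\big(E_{y_l}*(\chi_lf)\big)\big|_X
\]
is locally finite in $X$. It defines a continuous linear right inverse of $P(D)$ both on $C^\infty(X)$ and on $\D'(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

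\bibitem{BD} J.~Bonet, P.~Doma\'nski, \emph{Parameter dependence of solutions of differential equations on spaces of distributions and the splitting of short exact sequences}, J. Funct. Anal. \textbf{230} (2006), 329--381.

\bibitem{BFJ} J.~Bonet, L.~Frerick, E.~Jord\'a, \emph{Extension of vector-valued holomorphic and harmonic functions}, Studia Math. \textbf{183} (2007), 225--248.

\bibitem{BMT99} R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{A radial Phragm\'en--Lindel\"of estimate for plurisubharmonic functions on algebraic varieties}, Ann. Polon. Math. \textbf{72} (1999), 159--179.

\bibitem{BMT04} R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{The geometry of analytic varieties satisfying the local Phragm\'en--Lindel\"of condition and a geometric characterization of the partial differential operators that are surjective on $\mathcal{A}(\mathbb{R}^4)$}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1315--1383.

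\bibitem{BMT06} R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{Characterization of global Phragm\'en--Lindel\"of conditions for algebraic varieties by limit varieties only}, Ann. Polon. Math. \textbf{88} (2006), 83--95.

\bibitem{BMT11} R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{A new characterization of the analytic surfaces in $\mathbb{C}^3$ that satisfy the local Phragm\'en--Lindel\"of condition}, Ann. Fac. Sci. Toulouse Math. \textbf{20} (2011), no.~S2, 71--99.

\bibitem{DK} A.~Debrouwere, T.~Kalmes, \emph{Linear topological invariants for kernels of convolution and differential operators}, J. Funct. Anal. \textbf{284} (2023), 109886.

\bibitem{DVB} A.~Debrouwere, Q.~Van Boxstael, \emph{A linear topological invariant for weighted spaces of holomorphic functions}, arXiv:2506.23695.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

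\bibitem{Dom10} P.~Doma\'nski, \emph{Real analytic parameter dependence of solutions of differential equations}, Rev. Mat. Iberoam. \textbf{26} (2010), 175--238.

\bibitem{Dom11} P.~Doma\'nski, \emph{Real analytic parameter dependence of solutions of differential equations over Roumieu classes}, Funct. Approx. Comment. Math. \textbf{44} (2011), 79--109.

\bibitem{H1} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{H2} L.~H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, Berlin, 1983.

\bibitem{MTV90} R.~Meise, B.~A.~Taylor, D.~Vogt, \emph{Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse}, Ann. Inst. Fourier \textbf{40} (1990), 619--655.

\bibitem{MTV96} R.~Meise, B.~A.~Taylor, D.~Vogt, \emph{Continuous linear right inverses for partial differential operators of order 2 and fundamental solutions in half spaces}, Manuscripta Math. \textbf{90} (1996), 449--464.

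\bibitem{MTV98} R.~Meise, B.~A.~Taylor, D.~Vogt, \emph{Phragm\'en--Lindel\"of principles on algebraic varieties}, J. Amer. Math. Soc. \textbf{11} (1998), 1--39.

\bibitem{Ransford} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{SW} N.~Sibony, P.-M.~Wong, \emph{Some results on global analytic sets}, in: S\'eminaire Pierre Lelong--Henri Skoda (Analyse) 1978/79, Lecture Notes in Math. 822, Springer, Berlin, 1980, 221--237.

\bibitem{Vogt} D.~Vogt, \emph{On the solvability of $P(D)f=g$ for vector valued functions}, RIMS K\^oky\^uroku \textbf{508} (1983), 168--181.

\end{thebibliography}

\end{document}
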